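\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Theorem1}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}{Question}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CB}{CB}

\title{Pillay's conjecture for theories with an algebraic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a complete theory in a countable language has an infinite model all of whose elements are algebraic over the empty set. We prove that it has infinitely many countable models, as conjectured by Pillay. It is enough that the algebraic elements of some model include an infinite $\emptyset$-definable set, and the models obtained are distinguished by the types they realize.
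\end{abstract}

\maketitle

In what follows, $T$ is a complete theory with infinite models in a countable language $L$, and $I(\aleph_0,T)$ counts the isomorphism types of its countable models. For $N\models T$ we write $\Tp(N)$ for the set of all complete types over $\emptyset$, in finitely many variables, that are realized in $N$. A model is {\it algebraic} if all its elements are algebraic over $\emptyset$, and {\it minimal} if it has no proper elementary submodel. The paper is devoted to the following result.

\begin{Theorem1}\label{T1}
Suppose that some model of $T$ has an infinite $\emptyset$-definable subset all of whose elements are algebraic over $\emptyset$. Then $T$ has countable models $N_0,N_1,\dots$ for which the sets $\Tp(N_i)$ are pairwise distinct. In particular, if $T$ has an algebraic model, then $I(\aleph_0,T)\geq\aleph_0$.
\end{Theorem1}

The bound is attained by algebraically closed fields of a fixed characteristic.

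The problem goes back to Pillay's paper \cite{P78} of 1978. There he conjectured that a theory with a minimal model has infinitely many countable models, and showed that a minimal prime model acquires a subset as in Theorem \ref{T1} once finitely many of its elements are named. He obtained $I(\aleph_0,T)\geq 4$ when all elements of the subset are named by constants. In \cite{P80} he extended that bound to subsets whose elements are algebraic of uniformly bounded degree, and asked both for the removal of the degree restriction and for infinitely many models. Theorem \ref{T1} provides both. For the complete diagram of a countable structure, infinitely many models were obtained by Pillay in \cite{P82} when no formula orders an infinite set of tuples of the structure, and by Tanovi\'c in \cite{T10,T11} in general. The case of an arbitrary algebraic model is stated as open in the recent survey of Pillay and Tanovi\'c, where it is Conjecture 3; see \cite{PT}. It does not follow from the case of diagrams by naming the elements of the model, since non-isomorphic expansions can have isomorphic reducts. Indeed, Woodrow \cite{W} found a theory with four countable models that has infinitely many after finitely many constants are added.

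Our starting point is Tanovi\'c's proof in \cite{T22} that a theory with an infinite definable discrete linear order has $2^{\aleph_0}$ countable models. That proof, which builds on Ili\'c's simple types \cite{I}, rests on a minimum principle: below a limit of finite initial parts, every nonempty definable set has a least element. Consequently, no isolated type has two comparable realizations there. We apply this idea to finite sets of algebraic elements, partially ordered by inclusion, in Lemmas \ref{L_min} and \ref{L_finite}. Directed orders of a similar kind occur in \cite{T10,T11}. From \cite{T22} we also take the device of choosing a type that is isolated among limit types, which we iterate in Definition \ref{D_tower}. The new difficulty is that a type may have continuum many extensions over $\acl(\emptyset)$, so we have neither a minimal structure nor a canonical generic type to work with. In their place we use definable sets that realize all these extensions at once. The outcome is the next theorem.

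\begin{Theorem1}\label{T2}
Suppose that $T$ is small, has an algebraic model, and has exactly one non-algebraic type in $S_1(T)$. Then there are models $N_0,N_1,\dots$ of $T$, each prime over a finite tuple, such that $\Tp(N_0)\subsetneq\Tp(N_1)\subsetneq\cdots$.
\end{Theorem1}

Let us deduce Theorem \ref{T1}. Every type is realized in a countable model, and a countable model realizes only countably many types, so the conclusion is clear if $T$ is not small. Let $T$ be small, and let $\theta_0(x)$ define an infinite set of algebraic elements in $N\models T$. The non-algebraic types containing $\theta_0$ form a nonempty, countable, closed subset of $S_1(T)$, which therefore has an isolated point. So some formula $\theta$ implying $\theta_0$ belongs to exactly one non-algebraic type. Let $T_\theta$ be the theory of $\theta(N)$, equipped with a predicate for each $\emptyset$-definable relation on it. The complete types of $T_\theta$ correspond to the complete types of $T$ all of whose variables satisfy $\theta$, and $\theta(N)$ is an algebraic model of $T_\theta$. Thus Theorem \ref{T2} applies to $T_\theta$. If $N'\models T$ is prime over a finite tuple $\bar a$ from $\theta(N')$, then $\theta(N')$ is a countable model of $T_\theta$ that is atomic, hence prime, over $\bar a$. Therefore each of the models given by Theorem \ref{T2} is isomorphic to some $\theta(N')$ with $N'$ countable. Since $\Tp(N')$ determines $\Tp(\theta(N'))$, Theorem \ref{T1} follows. The same argument works for a set of tuples or of imaginaries.

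\smallskip
We do not settle the conjecture for arbitrary minimal models. By Theorem \ref{T1}, it would follow from a positive answer to this question.

\begin{Question}\label{Q1}
Suppose that $I(\aleph_0,T)$ is finite and $\tp(\bar a)$ is isolated. Are there only finitely many sets $\Tp(N)$ with $N\models T(\bar a)$?
\end{Question}

In Section 1 we fix the notation, study types over $\acl(\emptyset)$ and prove the minimum principle. Theorem \ref{T2} is proved in Section 2; only textbook model theory is assumed. In Section 3 we draw two consequences and return to Question \ref{Q1}.

\section{Preliminaries}

Let $M$ be a monster model of $T$. Models are elementary submodels of $M$, tuples are finite, and $\bar a\equiv\bar b$ means $\tp(\bar a)=\tp(\bar b)$. {\it Definable} means definable with parameters from $M$. The set of solutions of $\theta(\bar x,\bar a)$ in a set $A$ is denoted by $\theta(A,\bar a)$, and likewise for types. A sequence of sets $(Z_i)_{i\in\omega}$ is {\it uniformly definable} if $Z_i=\theta(M,\bar e_i)$ for a single $L$-formula $\theta$ and arbitrary tuples $\bar e_i$ from $M$. By $\liminf Z_i$ we denote the set of tuples that belong to all but finitely many $Z_i$.

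A type is {\it finitely satisfied} in a set of tuples $E$ if each of its formulae has a solution in $E$. For countable $A$ the space $S_n(A)$ is compact and metrizable, so $s\in S_n(A)$ is finitely satisfied in $E$ exactly when $\tp(\bar e_k/A)\to s$ for some sequence $(\bar e_k)$ from $E$.

Recall that $T$ is {\it small} if every $S_n(T)$ is countable. In that case every $S_n(\bar a)$ is countable, so its points have ordinal Cantor--Bendixson rank $\CB$, and in each of its closed subspaces the isolated points are dense. There is also a prime model $N_{\bar a}$ over $\bar a$. It is atomic over $\bar a$ and embeds over $\bar a$ into every model containing $\bar a$. Hence $\Tp(N_{\bar a})$ depends only on $\tp(\bar a)$, and $\Tp(N_{\bar a})\subseteq\Tp(N_{\bar a\bar b})$. We call $\bar b$ {\it powerful} if $N_{\bar b}$ realizes all complete types over $\emptyset$; this notion is due to Benda \cite{B}.

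\smallskip
{\it Until the end of Section 2, $T$ satisfies the hypotheses of Theorem \ref{T2}.} We put $C=\acl(\emptyset)$ and let $p\in S_1(T)$ be the non-algebraic type. Thus $C\prec M$ and $p(M)=M\smallsetminus C$. By saturation, a definable subset of $C$ is finite. Conversely, a finite $C$-definable subset of $M^n$ is contained in $C^n$.

Let $G=\Aut(C)$, which is the group of restrictions to $C$ of automorphisms of $M$. All its orbits on $C$ are finite, so $G$ is a compact group. It acts continuously on $S_n(C)$. For $s\in S_n(T)$, the extensions of $s$ in $S_n(C)$ form a closed $G$-orbit $X_s$, and each clopen subset of $X_s$ has finitely many $G$-translates. For a model $N$, let $K_s(N)$ be the closure of $\{\tp(\bar d/C)\mid \bar d\in s(N)\}$ in $X_s$. The Baire category argument in part (d) below is familiar from Newelski's work on small profinite structures \cite{N}.

\begin{Lemma}\label{L_K}
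Let $s\in S_n(T)$.

(a) If $K\subseteq X_s$ is closed, $g\in G$ and $gK\subseteq K$, then $gK=K$.

(b) If $\Tp(N)\subseteq \Tp(N')$, then $gK_s(N)\subseteq K_s(N')$ for some $g\in G$. Here $N=M$ is allowed.

(c) $K_s(N_{\bar a})$ is the closure of $\{\tp(\bar d/C)\mid \bar d\models s \text{ and } \tp(\bar d/\bar a) \text{ is isolated}\}$. In particular, it does not depend on the choice of $N_{\bar a}$ and is invariant under $\Aut(M/\bar a)$.

(d) If $K_s(N_{\bar a})=X_s$, then there is an $\bar a$-definable set $Y\subseteq s(M)$ such that $\{\tp(\bar d/C)\mid\bar d\in Y\}$ is a nonempty clopen subset of $X_s$.
\end{Lemma}

\begin{proof}
(a) Otherwise some clopen $W\subseteq X_s$ meets $K$ but not $gK$. Then, among the finitely many translates of $W$, strictly fewer meet $gK$ than meet $K$. But $g$ maps the translates meeting $K$ bijectively onto those meeting $gK$.

\smallskip
(b) For $\bar d\in s(N)$, the set of all $g\in G$ that send $\tp(\bar d/C)$ into $K_s(N')$ is closed. These sets have the finite intersection property, because any tuple $\bar d_1\dots\bar d_m$ from $N$ is moved into $N'$ by an automorphism of $M$. Any $g$ in their intersection is as required.

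\smallskip
(c) One inclusion holds because $N_{\bar a}$ is atomic over $\bar a$. For the other, let $\bar d\models s$, let $\chi(\bar x,\bar a)$ isolate $\tp(\bar d/\bar a)$, and let $\psi(\bar x)\in\tp(\bar d/C)$. Since $C\subseteq N_{\bar a}$, the formula $\chi(\bar x,\bar a)\land\psi(\bar x)$ has a solution in $N_{\bar a}$, and this solution realizes $s$. Hence $\tp(\bar d/C)\in K_s(N_{\bar a})$.

\smallskip
(d) The orbits of $\Aut(M/\bar a)$ on $X_s$ are the sets $W_t=\{\tp(\bar d/C)\mid\bar d\models t\}$, where $t\in S_n(\bar a)$ extends $s$. They are closed and there are countably many of them. By the Baire category theorem one of them has an interior point and, being an orbit, is open. By the assumption it contains $\tp(\bar d/C)$ for some $\bar d\in s(N_{\bar a})$, so it equals $W_t$ for the isolated type $t=\tp(\bar d/\bar a)$. Take $Y=t(M)$.
\end{proof}

Call a set $S\subseteq s(M)$ {\it full} if every type from $X_s$ is realized in $S$. A full set meets every $C$-definable set that meets $s(M)$.

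\begin{Lemma}\label{L_full}
If $\bar b$ is powerful, then for every $s\in S_n(T)$ there is a full $\bar b$-definable subset of $s(M)$.
\end{Lemma}

\begin{proof}
We have $\Tp(M)=\Tp(N_{\bar b})$ and $K_s(M)=X_s$, so $K_s(N_{\bar b})=X_s$ by Lemma \ref{L_K}(b). Let $Y$ be given by Lemma \ref{L_K}(d). As $G$ is transitive on the compact space $X_s$, the union of finitely many images of $Y$ under automorphisms of $M$ is full. Write this union as $\theta(M,\bar e)$. Then $\theta(M,\bar e')$ is a full subset of $s(M)$ for every $\bar e'\equiv\bar e$. Since $\tp(\bar e)$ is realized in $N_{\bar b}$, some consistent formula $\chi(\bar z,\bar b)$ implies it. The formula $\exists\bar z(\chi(\bar z,\bar b)\land\theta(\bar x,\bar z))$ defines the required set.
\end{proof}

The next lemma is the minimum principle of \cite[Lemma 1.4(c)]{T22} for partial orders, together with the consequence that we need.

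\begin{Lemma}\label{L_min}
Let $\phi(x,\bar y)$ be an $L$-formula, and write $\bar u<\bar v$ for $\phi(M,\bar u)\subsetneq\phi(M,\bar v)$. Suppose that $\tp(\bar w)$ is finitely satisfied in $\{\bar e\mid \phi(M,\bar e)\text{ is finite}\}$.

(a) Every nonempty definable set of tuples below $\bar w$ has a minimal element.

(b) If the tuple $\bar a$ contains $\bar w$, then in $N_{\bar a}$ there is no chain of order type $\mathbb Q$ below $\bar w$.
\end{Lemma}

\begin{proof}
(a) For an $L$-formula $\psi(\bar y,\bar z)$, let $\mu(\bar y')$ say: ``for all $\bar z$, if $\psi(M,\bar z)$ is nonempty and lies below $\bar y'$, then it has a minimal element''. Every $\bar e$ with $\phi(M,\bar e)$ finite satisfies $\mu$. Hence so does $\bar w$.

\smallskip
(b) Suppose that $(\bar v_r)_{r\in\mathbb Q}$ is such a chain. The locus $Y_r$ of $\tp(\bar v_r/\bar a)$ is $\bar a$-definable and lies below $\bar w$, so it has a minimal element. Its elements are conjugate over $\bar a$, so all of them are minimal and $Y_r$ is an antichain. Let $D_r$ be the $\bar a$-definable set of all tuples lying strictly below some element of $Y_r$. If $r<r'$, then each element of $Y_r$ is below an element of $Y_{r'}$. Thus $D_r\subseteq D_{r'}$ and $\bar v_r\in D_{r'}\smallsetminus D_r$. Now for each irrational $\rho$ the set
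$$\{\bar y\notin D_r\mid r<\rho\}\cup\{\bar y\in D_r\mid r>\rho\}$$
is a consistent partial type over $\bar a$. These types are pairwise contradictory, which is impossible in a small theory.
\end{proof}

\begin{Definition}\label{D_tower}
A tuple $(a_1,\dots,a_n)$ of realizations of $p$, possibly empty, is a {\it tower} if each $\tp(a_i/a_1\dots a_{i-1})$ is an isolated point of the space $\{t\in S_1(a_1\dots a_{i-1})\mid p\subseteq t\}$.
\end{Definition}

\begin{Definition}
An $L$-formula $\theta(\bar x,\bar z)$ is {\it finitary} if $\theta(M,\bar c)$ is finite for every tuple $\bar c$ from $C$. A tuple $\bar e$ is {\it pseudo-algebraic} over $\bar d$ if $\models\theta(\bar e,\bar d)$ for some finitary $\theta$. A tuple $\bar d$ is {\it tame} if every $\bar d$-definable subset of $p(M)$ has the form $\theta(M,\bar d)$ with $\theta$ finitary.
\end{Definition}

\begin{Remark}\label{R}
(i) No bound on the sizes of the sets $\theta(M,\bar c)$ is required, so $\theta(M,\bar d)$ may be infinite.

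\smallskip
(ii) If $\theta(\bar x,\bar y)$ and $\eta(\bar y,\bar z)$ are finitary, then so is $\exists\bar y(\theta(\bar x,\bar y)\land\eta(\bar y,\bar z))$, because for $\bar c$ from $C$ the finitely many solutions of $\eta(\bar y,\bar c)$ lie in $C$.

\smallskip
(iii) Elements of $C$ and coordinates of $\bar d$ are pseudo-algebraic over $\bar d$. A tuple is pseudo-algebraic over $\bar d$ as soon as each of its coordinates is.
\end{Remark}

\begin{Lemma}\label{L_wild}
If $\bar d$ is not tame, then there is an $L$-formula $\tau(x,\bar y)$ with $\tau(C,\bar d)=\emptyset$ and the following property. For every $a\in p(M)$ there are tuples $\bar c_k$ from $C$ such that $\tp(\bar c_k)\to\tp(\bar d)$ and $\models\tau(a,\bar c_k)$ for all $k$.
\end{Lemma}

\begin{proof}
Let $\tau(M,\bar d)\subseteq p(M)$ witness that $\bar d$ is not tame, and let $\chi(\bar y)\in\tp(\bar d)$. The formula $\tau\land\chi$ is not finitary, so $\tau(M,\bar c)$ is infinite for some $\bar c\in\chi(C)$. An infinite definable set is not contained in $C$, so $\tau(M,\bar c)$ contains a realization of $p$. Moving that realization to $a$ by an automorphism, we get $\bar c'\in\chi(C)$ with $\models\tau(a,\bar c')$. Thus $\tp(\bar d)$ is finitely satisfied in $\tau(a,C)$.
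\end{proof}

\section{Proof of Theorem 2}

Throughout this section we suppose that the conclusion of Theorem \ref{T2} fails. Equivalently:
\begin{equation}\label{max}
\text{every nonempty family of sets of the form $\Tp(N_{\bar a})$ has a maximal member.}
\end{equation}
The family of all these sets is directed, and its union contains every type. So there is a powerful tuple $\bar b$, which we fix. We will show that all tuples are tame, first for towers and then in general, and finish by a rank argument. Everything depends on the following application of the minimum principle.

\begin{Lemma}\label{L_finite}
If $(F_i)_{i\in\omega}$ is a uniformly definable sequence of finite subsets of $C$, then $\liminf F_i$ is finite.
\end{Lemma}

\begin{proof}
Suppose otherwise, and write $F_i=\phi_0(M,\bar f_i)$. Passing to a subsequence can only enlarge $\liminf F_i$, so we may assume that $\tp(\bar f_i/C)$ converges to some $\tp(\bar f/C)$. Then $J=\phi_0(C,\bar f)$ equals $\liminf F_i$ and is infinite. The sets $F_i\cap J=F_i\cap\phi_0(M,\bar f)$ are again uniformly definable, say $F_i\cap J=\phi(M,\bar e_i)$. Let $<$ be the partial order associated with $\phi$ in Lemma \ref{L_min}.

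Choose $\bar u$ such that $\tp(\bar u/C\bar b)$ is the limit of a subsequence of $(\tp(\bar e_i/C\bar b))$, and put $q=\tp(\bar u)$. Then $J\subseteq\phi(M,\bar u)$, so $\bar e_i<\bar u$ for all $i$. Moreover, Lemma \ref{L_min} applies to every realization of $q$. We will contradict its part (b).

\smallskip\noindent
{\it Claim 1.} Let $t(\bar y,\bar z)$ be a complete type over $\emptyset$ containing $q(\bar y)$. Then every model containing $\bar b\bar u$ contains a realization $(\bar v,\bar d)$ of $t$ with $\bar u<\bar v$.

\smallskip
By Lemma \ref{L_full}, there is a full $\bar b$-definable set $S\subseteq t(M)$. The set $\{(\bar y,\bar z)\mid\bar e_i<\bar y\}$ is $C$-definable, since $\phi(M,\bar e_i)$ is a finite subset of $C$. It meets $t(M)$, since $\bar u$ extends to a realization of $t$. So it meets $S$. Thus every $\bar e_i$ satisfies the formula $\exists\bar y\bar z\,((\bar y,\bar z)\in S\land\bar y'<\bar y)$ in the variable $\bar y'$. This formula is over $\bar b$, so $\bar u$ satisfies it too, and the claim follows.

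\smallskip\noindent
{\it Claim 2.} There is $\bar w\models q$ with $\bar u<\bar w$ such that the following holds. If $t(\bar y,\bar y',\bar z)$ is a complete type over $\emptyset$ containing $q(\bar y)\cup q(\bar y')\cup\{\bar y<\bar y'\}$, then every model containing $\bar b\bar u\bar w$ contains a realization $(\bar v,\bar v',\bar d)$ of $t$ with $\bar u<\bar v<\bar v'<\bar w$.

\smallskip
Such types exist, by Claim 1 applied to $q$. List all of them, for all lengths of $\bar z$, as $t_0,t_1,\dots$. Starting from $\bar b_0\bar u_0=\bar b\bar u$, we recursively choose tuples in $N_{\bar b\bar u}$ such that
$$(\bar v_n,\bar u_{n+1},\bar d_n)\models t_n,\qquad \bar b_{n+1}\bar u_{n+1}\equiv\bar b\bar u,\qquad \bar u_n<\bar v_n.$$
For the $n$-th step, take any $(\bar v,\bar v',\bar d)\models t_n$ and any $\bar b'$ with $\bar b'\bar v'\equiv\bar b\bar u$. Claim 1 remains true for the conjugate $\bar b_n\bar u_n$ of $\bar b\bar u$, and we apply it to $\tp(\bar v,\bar v'\bar d\,\bar b')$.

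The tuples $\bar u_0<\bar u_1<\cdots$ realize $q$, so by compactness some $\bar w\models q$ lies above all of them. Let $\chi_n(\bar y,\bar y',\bar z)$ isolate $\tp(\bar v_n\bar u_{n+1}\bar d_n/\bar b\bar u)$. Then $\chi_n\land\bar y'<\bar w$ is a consistent formula over $\bar b\bar u\bar w$, and it implies both $t_n$ and $\bar u<\bar y<\bar y'<\bar w$. This proves the claim.

\smallskip
Now let $N=N_{\bar b\bar u\bar w}$. Call a pair $(\bar v,\bar v')$ from $N$ {\it rich} if $\bar b'\bar v\bar v'\equiv\bar b\bar u\bar w$ for some $\bar b'$ from $N$. The pair $(\bar u,\bar w)$ is rich. Since $\bar w\equiv\bar u$, there are $\bar b^*,\bar w^*$ in $M$ with $\bar b^*\bar w\bar w^*\equiv\bar b\bar u\bar w$. Put $t=\tp(\bar u,\bar w^*,\bar w\bar b\bar b^*)$. Claim 2 remains true for conjugates of $\bar b\bar u\bar w$. Applying it to $t$, for every rich pair $(\bar v,\bar v')$ we obtain tuples
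$$\bar v<\bar v^-<\bar m<\bar v^+<\bar v'$$
in $N$ such that $(\bar v^-,\bar m)$ and $(\bar m,\bar v^+)$ are both rich. Start with $(\bar u,\bar w)$ and repeat this step inside each of the two new pairs. The middle tuples $\bar m$ produced in this way are ordered like the dyadic rationals in $(0,1)$, and all of them lie below $\bar w$. This contradicts Lemma \ref{L_min}(b).
\end{proof}

A definable subset of $M$ is a finite subset of $C$ exactly when it is disjoint from $p(M)$. We now extend Lemma \ref{L_finite} from $p$ to the type of an arbitrary tower.

\begin{Lemma}\label{L_tower}
Let $s\in S_n(T)$ be the type of a tower. Let $(Z_i)_{i\in\omega}$ be a uniformly definable sequence of subsets of $M^n$, each of which is $C$-definable and disjoint from $s(M)$. Then $s$ is not finitely satisfied in $C^n\cap\liminf Z_i$.
\end{Lemma}

\begin{proof}
We use induction on $n$. For $n=0$ all $Z_i$ are empty. Let $n>0$, write $s=s(\bar z,y)$ and let $s_0(\bar z)$ be the restriction of $s$ to $\bar z$; it is again the type of a tower. By the definition of a tower, there is $\psi(\bar z,y)\in s$ with
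$$s_0(\bar z)\cup p(y)\cup\{\psi(\bar z,y)\}\vdash s(\bar z,y).$$
Suppose that $(Z_i)$ is a counterexample. Then so is $(Z_i\cap\psi(M))$, so assume $Z_i\subseteq\psi(M)$. Since $Z_i$ is disjoint from $s(M)$, we have:
\begin{equation}\label{inC}
\text{if $\bar a\models s_0$ and $(\bar a,d)\in Z_i$, then $d\in C$.}
\end{equation}
Let $S$ be a full definable subset of $s_0(M)$, and put
$$F_i=\{d\in M\mid (\bar a,d)\in Z_i\text{ for some }\bar a\in S\},\qquad
Z_i'=\{\bar a\mid (\bar a,d)\in Z_i\text{ for some }d\notin F_i\}.$$
Both sequences are uniformly definable. By (\ref{inC}), $F_i$ is contained in $C$, so it is finite. Therefore $Z_i'$ is $C$-definable.

We check that $Z_i'$ is disjoint from $s_0(M)$. Let $\bar a\models s_0$ and $(\bar a,d)\in Z_i$. By (\ref{inC}), the set $\{\bar z\mid(\bar z,d)\in Z_i\}$ is $C$-definable. It meets $s_0(M)$, so it meets $S$, and thus $d\in F_i$.

Choose $(\bar c_k,d_k)\in C^n\cap\liminf Z_i$ with $\tp(\bar c_k,d_k)\to s$. After thinning out $(Z_i)$, we have $(\bar c_k,d_k)\in Z_i$ whenever $k<i$. By Ramsey's theorem we may restrict all the sequences to an infinite set of indices on which one of the following cases occurs.

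Case 1. \ $d_k\in F_i$ for all $k<i$. \ Since $\tp(d_k)\to p$, there are infinitely many distinct $d_k$. All of them lie in $\liminf F_i$, contrary to Lemma \ref{L_finite}.

Case 2. \ $d_k\notin F_i$ for all $k<i$. \ Then every $\bar c_k$ lies in $\liminf Z_i'$, and $\tp(\bar c_k)\to s_0$, contrary to the induction hypothesis.
\end{proof}

\begin{Corollary}\label{C_tame}
Every tower is tame.
\end{Corollary}

\begin{proof}
Suppose that the tower $\bar a$ is not tame. Fix $e\in p(M)$. Lemma \ref{L_wild} gives a formula $\tau$ with $\tau(C,\bar a)=\emptyset$, and tuples $\bar c_k$ from $C$ with $\tp(\bar c_k)\to\tp(\bar a)$ and $\models\tau(e,\bar c_k)$. As $C\prec M$, for each $i$ there is $e_i\in C$ with $\models\bigwedge_{k<i}\tau(e_i,\bar c_k)$. Put $Z_i=\tau(e_i,M)$. Since $C$ is invariant, $\tau(C,\bar a')=\emptyset$ for all $\bar a'\equiv\bar a$, so $Z_i$ contains no realization of $\tp(\bar a)$. But every $\bar c_k$ lies in $\liminf Z_i$, contradicting Lemma \ref{L_tower}.
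\end{proof}

\begin{Lemma}\label{L_dense}
There is a tower $\bar a$ with $K_p(N_{\bar a})=X_p$.
\end{Lemma}

\begin{proof}
By (\ref{max}), choose a tower $\bar a$ for which $\Tp(N_{\bar a})$ is maximal among towers, and suppose that $K=K_p(N_{\bar a})$ is not all of $X_p$. Then some formula $\nu(x)$ over $C$ belongs to a type from $X_p$ but to no type from $K$. By Lemma \ref{L_K}(c), the same is true of the disjunction of the finitely many conjugates of $\nu$ over $\bar a$. So we may assume that $\nu(M)$ is also $\bar a$-definable.

Isolated points are dense in the space $\{t\in S_1(\bar a)\mid p\subseteq t\}$, so there is $e\in\nu(M)$ such that $\bar ae$ is a tower. Put $K'=K_p(N_{\bar ae})$. The model $N_{\bar ae}$ contains a prime model over $\bar a$, so $K\subseteq K'$ by Lemma \ref{L_K}(c). Also $\tp(e/C)\in K'\smallsetminus K$. On the other hand, maximality gives $\Tp(N_{\bar ae})=\Tp(N_{\bar a})$, so by Lemma \ref{L_K}(b) there is $g\in G$ with $gK'\subseteq K\subsetneq K'$. This contradicts Lemma \ref{L_K}(a).
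\end{proof}

\begin{Lemma}\label{L_alltame}
Every tuple is tame.
\end{Lemma}

\begin{proof}
Let $\bar a$ be the tower from Lemma \ref{L_dense}, and let $n$ be its length. By Lemma \ref{L_K}(d) and Corollary \ref{C_tame}, there is a finitary formula $\sigma(x,\bar z)$ such that the types over $C$ of the elements of $\sigma(M,\bar a)$ form a nonempty clopen set $W\subseteq X_p$. Let $W_1,\dots,W_m$ be the $G$-translates of $W$, and choose $e_j\in p(M)$ with $\tp(e_j/C)\in W_j$. For every $\bar a'\equiv\bar a$, the set $\sigma(M,\bar a')$ realizes all types from some $W_j$; in particular it contains a realization of some $\tp(e_j/C)$.

Suppose that $\bar d$ is not tame, and let $\tau(x,\bar y)$ be given by Lemma \ref{L_wild}. For each $j\leq m$, choose tuples $\bar c_{j,k}$ from $C$ such that $\models\tau(e_j,\bar c_{j,k})$ and $\tp(\bar c_{j,k})\to\tp(\bar d)$ as $k\to\infty$. Define
$$U_k=\bigcup_{j\leq m}\tau(M,\bar c_{j,k}),\qquad Z_k=\{\bar z\in M^n\mid\sigma(M,\bar z)\cap U_k=\emptyset\}.$$
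The sequence $(Z_k)$ is uniformly definable and its members are $C$-definable. The set $U_k$ contains all realizations of each $\tp(e_j/C)$, so it meets $\sigma(M,\bar a')$ for every $\bar a'\equiv\bar a$. Thus $Z_k$ contains no realization of $\tp(\bar a)$.

Each $c\in C$ belongs to only finitely many $U_k$. Indeed, since $\tau(C,\bar d)=\emptyset$, the $L$-formula saying that no conjugate of $c$ satisfies $\tau(x,\bar y)$ belongs to $\tp(\bar d)$, so it holds of $\bar c_{j,k}$ for all $j$ and all large $k$. For $\bar c\in C^n$ the set $\sigma(M,\bar c)$ is a finite subset of $C$, hence $\bar c\in Z_k$ for all large $k$. Therefore $C^n\subseteq\liminf Z_k$. As $C\prec M$, the type $\tp(\bar a)$ is finitely satisfied in $C^n$, which contradicts Lemma \ref{L_tower}.
\end{proof}

It remains to see that pseudo-algebraicity cannot increase dimension. We measure dimension by a variant of the Cantor--Bendixson rank. By recursion on $\alpha$, let $\delta(\bar d)\geq\alpha$ mean that for every $\beta<\alpha$ there are a finitary formula $\theta(x,\bar z)$, tuples $\bar d_k$, and pairwise distinct elements $c_k\in C$ $(k\in\omega)$ such that
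$$\tp(\bar d_k)\to\tp(\bar d),\qquad \delta(\bar d_k)\geq\beta,\qquad \models\theta(c_k,\bar d_k).$$
This condition depends only on $\tp(\bar d)$. It always holds for $\alpha=0$, it passes from $\alpha$ to smaller ordinals, and it holds for a limit ordinal if it holds for all smaller ones.

\begin{Lemma}\label{L_rank}
Suppose that $\delta(\bar d)\geq\alpha$.

(a) $\CB(\tp(\bar d))\geq\alpha$.

(b) If $\bar d$ is pseudo-algebraic over $\bar e$, then $\delta(\bar e)\geq\alpha$.

(c) There is $a\in M$ with $\delta(\bar da)\geq\alpha+1$.
\end{Lemma}

\begin{proof}
Parts (a) and (b) are proved by induction on $\alpha$. Fix $\beta<\alpha$, and let $\theta,\bar d_k,c_k$ be as in the definition.

\smallskip
(a) Since $C\prec M$, there are tuples $\bar f_i$ from $C$ with $\tp(\bar f_i/C)\to\tp(\bar d/C)$. The sets $\theta(M,\bar f_i)$ are finite subsets of $C$, and $\theta(C,\bar d)=\liminf\theta(M,\bar f_i)$. By Lemma \ref{L_finite}, $\theta(C,\bar d)$ is finite, and hence so is the union $F$ of the $G$-orbits of its elements. If $\bar d_k\equiv\bar d$, then $c_k\in F$. So $\tp(\bar d_k)\neq\tp(\bar d)$ for all but finitely many $k$. By the induction hypothesis these types have rank at least $\beta$, and therefore $\CB(\tp(\bar d))\geq\beta+1$.

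\smallskip
(b) Let $\eta(\bar z,\bar y)$ be finitary with $\models\eta(\bar d,\bar e)$. For every $\chi(\bar y)\in\tp(\bar e)$, the formula $\exists\bar y(\eta(\bar z,\bar y)\land\chi(\bar y))$ belongs to $\tp(\bar d)$, so it holds of $\bar d_k$ for all large $k$. Hence, after passing to a subsequence, there are tuples $\bar e_k$ with $\models\eta(\bar d_k,\bar e_k)$ and $\tp(\bar e_k)\to\tp(\bar e)$. By the induction hypothesis, $\delta(\bar e_k)\geq\beta$. The formula $\exists\bar z(\theta(x,\bar z)\land\eta(\bar z,\bar y))$ is finitary by Remark \ref{R}(ii), and it holds of $(c_k,\bar e_k)$ for all $k$.

\smallskip
(c) As $C$ is infinite, there are pairwise distinct $c'_k\in C$ such that $\tp(c'_k/\bar d)$ converges, say to $\tp(a/\bar d)$. Then $\tp(\bar dc'_k)\to\tp(\bar da)$, and $\delta(\bar dc'_k)\geq\alpha$ by part (b). The finitary formula $\theta'(x,\bar zy)$ given by $x=y$ witnesses $\delta(\bar da)\geq\alpha+1$.
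\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Every element of $N_{\bar b}\smallsetminus C$ has an isolated type over $\bar b$, so it lies in a $\bar b$-definable subset of $p(M)$. By Lemma \ref{L_alltame} it is pseudo-algebraic over $\bar b$. By Remark \ref{R}(iii), the same then holds for every tuple from $N_{\bar b}$.

Suppose that $\delta(\bar b)\geq\alpha$. By Lemma \ref{L_rank}(c), $\delta(\bar ba)\geq\alpha+1$ for some $a$. Since $\bar b$ is powerful, $\tp(\bar ba)$ has a realization in $N_{\bar b}$. That realization is pseudo-algebraic over $\bar b$, so $\delta(\bar b)\geq\alpha+1$ by Lemma \ref{L_rank}(b). By induction, $\delta(\bar b)\geq\alpha$ for every ordinal $\alpha$. By Lemma \ref{L_rank}(a), $\tp(\bar b)$ has no ordinal Cantor--Bendixson rank, although $T$ is small. This contradiction shows that (\ref{max}) is false and proves the theorem.
\end{proof}

\section{Corollaries and further questions}

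For theories with finitely many countable models, Theorem \ref{T1} strengthens the density of isolated types.

\begin{Corollary}
If $I(\aleph_0,T)$ is finite, then every non-algebraic $L$-formula belongs to an isolated, non-algebraic complete type over $\emptyset$.
\end{Corollary}

\begin{proof}
$T$ is small, so it has a prime model. By Theorem \ref{T1}, in its version for sets of tuples, the formula has a non-algebraic solution in that model. The type of this solution is isolated.
\end{proof}

\begin{Corollary}\label{C_minimal}
If $T$ has a minimal model $N$, then for some tuple $\bar a$ from $N$ the theory $T(\bar a)$ has infinitely many countable models, no two of which realize the same types.
\end{Corollary}

\begin{proof}
If $T$ is not small, take the empty tuple. Otherwise $T$ has a prime model, which embeds in $N$, so $N$ is prime. Pillay proved in \cite{P78} that for a minimal prime model $N$ there are a tuple $\bar a$ from $N$ and a formula $\theta(x,\bar a)$ such that $\theta(N,\bar a)$ is infinite and contained in $\acl(\bar a)$. Apply Theorem \ref{T1} to $T(\bar a)$.
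\end{proof}

Suppose that $T$ has a minimal model and finitely many countable models. Then the tuple $\bar a$ of Corollary \ref{C_minimal} lies in the prime model, so its type is isolated, and we get a negative answer to Question \ref{Q1}. This is why a positive answer would prove Pillay's conjecture for all minimal models. Note that the question concerns sets of realized types; by Woodrow's example, one cannot in general expect the number of isomorphism types to stay finite when constants are added.

\smallskip
Condition (\ref{max}) was used twice in Section 2: to find a powerful tuple, and in Lemma \ref{L_dense}. If $X_p$ is finite, then the second use can be avoided, because the proof of that lemma strictly enlarges $K_p(N_{\bar a})$ as long as this set differs from $X_p$. So in that case $T$ has no powerful tuple at all. We do not know whether the finiteness of $X_p$ matters.

\begin{Question}
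Can a theory satisfying the hypotheses of Theorem \ref{T2} have a powerful tuple?
\end{Question}

Finally, a failure of Lemma \ref{L_finite} gives a directed family of finite sets resembling the finite initial parts of a discrete order. The results of \cite{T10,T22} suggest that such a family should produce the maximal number of countable models.

\begin{Question}
Suppose that $(F_i)_{i\in\omega}$ is a uniformly definable sequence of finite subsets of $\acl(\emptyset)$ and that $\liminf F_i$ is infinite. Must $I(\aleph_0,T)=2^{\aleph_0}$?
\end{Question}

\end{document}
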